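# Fixman problem with a hard disc: How far from the disc is a loop of fixed gyration radius?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a planar Brownian loop of length $N$ that winds once around an impenetrable disc of radius $R_d$ and has an exactly prescribed gyration radius $R_g\gg\sqrt N$. We find the limit laws and the asymptotics of the partition function for all $0\le R_d\le R_g$. The distance from a monomer to the disc fluctuates on the scale $\max(R_g-R_d,\Delta_c)$, with an explicit $\Delta_c\propto(N^2/R_g)^{1/3}$. For $R_g\propto N$, every exponent $\gamma$ between $\frac13$ and $1$ therefore occurs. At $R_g-R_d=\Delta_c$ there is a second-order transition. Below it the width of the polymer layer freezes, and the centre of mass moves a distance of order $N^{2/3}$ away from the centre of the disc.

## I. Introduction

Fixman's problem [1] asks for the partition function of an ideal chain of $N$ monomers with a given gyration radius $R_g$. Nechaev and Valov [2] examined its inflated limit, $R_g\propto N$, for a planar ring wound around a hard disc of radius $R_d$. They found radial fluctuations of size $N^\gamma$, with $\gamma=\frac12$ for a point obstacle, and with $\gamma=\frac13$ and a squared Airy distribution for $R_d=R_g$. They explored intermediate radii numerically and proposed them for further study. Their calculation replaces the constraint on $R_g$ by a suitably chosen magnetic field and assumes angular symmetry.

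We keep the Brownian description of the chain and impose the constraint exactly. This makes a difference, as one sees from the identity

$$\frac1N\int_0^N|X(t)|^2dt=R_g^2+|X_{\rm cm}|^2. \tag{1}$$

If $R_d=R_g$, the left side exceeds $R_g^2$, so the centre of mass $X_{\rm cm}$ cannot lie at the centre of the disc.

Let the chain have unit variance per monomer in each Cartesian coordinate. Let $-\alpha=-2.3381\ldots$ be the first zero of the Airy function, and put

$$\Delta=R_g-R_d,\qquad \Delta_c=\alpha\left(\frac{N^2}{81\pi^2R_g}\right)^{1/3}.$$

We prove that the mean and the standard deviation of the distance from a monomer to the disc are both of order $\max(\Delta,\Delta_c)$, uniformly in $0\le R_d\le R_g$. For $R_g\propto N$ and $\Delta\asymp N^{\gamma_0}$, with $0\le\gamma_0\le1$, this gives

$$\gamma=\max\left(\gamma_0,\tfrac13\right). \tag{2}$$

We also identify the limit law in each regime. The table is written for $R_g\propto N$. In its third and fifth rows, $\Delta/\Delta_c$ stays away from $1$.

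| Gap $\Delta$ | Statistics of monomers | Size of $X_{\rm cm}$ |
|---|---|---|
| $\sqrt N\ll\Delta\le R_g$ | random ellipse, with Gaussian deviations of size $\sqrt N$ | $\Delta$ |
| $\Delta\asymp\sqrt N$ | crossover law | $\sqrt N$ |
| $\Delta_c<\Delta\ll\sqrt N$ | squared Airy law with mean $\Delta$ | $\sqrt N$ |
| $\Delta-\Delta_c=O(N^{1/6})$ | squared Airy law with mean $\Delta_c$ | $N^{7/12}$ |
| $0\le\Delta<\Delta_c$ | squared Airy law with mean $\Delta_c$ | $\sqrt{2R_g(\Delta_c-\Delta)}\asymp N^{2/3}$ |

Section II defines the ensemble and solves it for $\Delta\gtrsim\sqrt N$ by normal modes. Section III treats $\Delta\ll\sqrt N$ in conformal coordinates. Section IV describes the transition, proves (2) and compares the results with earlier work. Section V lists some open problems.

## II. Partition function and shape of a loop around a loosely fitting disc

We measure lengths in units of $R_g$ and label monomers by $u=t/N\in[0,1]$. The parameters are

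$$\varepsilon=\frac{\sqrt N}{R_g},\quad b=\frac{R_d}{R_g},\quad \delta=1-b,\quad \delta_c=\frac{\alpha\,\varepsilon^{4/3}}{(81\pi^2)^{1/3}},\quad \ell=\max(\delta,\delta_c).$$

Throughout, $\varepsilon\to0$ and $-B\delta_c\le\delta\le1$ for a fixed $B\ge0$. Thus the disc may even be slightly larger than $R_g$.

Let $\eta,\beta$ be independent standard Brownian bridges with their averages subtracted, viewed as periodic functions. Let $\mathsf P$ be the law of $\zeta=\eta+i\beta$. The free loop measure $\mathcal M$ is the distribution of $x=c_0+\varepsilon\zeta$, where the centre of mass $c_0\in\mathbb C$ has Lebesgue measure. The squared gyration radius is $G=\|x-c_0\|_2^2$.

Let $\mathcal A$ be the open set of loops with $\min|x|>b$ and winding number $1$ about the origin. Define measures $\nu_g$ on $\mathcal A$ by

$$\int\Phi\,d\nu_g=\frac{d}{dg}\int_{G<g}\Phi\,d\mathcal M \tag{3}$$

for bounded continuous $\Phi$ vanishing outside $\mathcal A$. Put $\nu=\nu_1$. The partition function is $Z=\nu(\mathcal A)$, and our ensemble is $\nu/Z$. It is invariant under rotations and under cyclic shifts of $u$. The distance to the disc is $h(u)=|x(u)|-b$.

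With $e_k(u)=e^{2\pi iku}$, write

$$x=e^{i\theta}\left(p+c_1e_1+q\,e_{-1}+\varepsilon\xi\right),\qquad c_1\ge0,\quad \xi=\sum_{|k|\ge2}\xi_ke_k .$$

Under $\mathcal M$, the harmonics $k=\pm1$ have weight $(2\pi/\varepsilon^2)^2e^{-2\pi^2(c_1^2+|q|^2)/\varepsilon^2}$. The $\xi_k$ are independent complex Gaussian variables with $\mathsf E|\xi_k|^2=1/(2\pi^2k^2)$.

Substitute $c_1^2+|q|^2=G-\varepsilon^2\|\xi\|_2^2$. The resulting factor $e^{2\pi^2\|\xi\|_2^2}$ turns the law of $\xi$ into $4\mathsf P_*$. Here $4=\prod_{|k|\ge2}k^2/(k^2-1)$, and under $\mathsf P_*$ the $\xi_k$ are independent complex Gaussian variables with

$$\mathsf E_*|\xi_k|^2=\frac1{2\pi^2(k^2-1)}.$$

Since $c_1dc_1=\frac12dG$, we obtain the exact formula

$$d\nu_g=\frac{8\pi^2}{\varepsilon^4}\,e^{-2\pi^2g/\varepsilon^2}\,\mathbf 1_{\mathcal A}\;d\theta\,d^2p\,d^2q\,\mathsf P_*(d\xi),\qquad c_1^2=g-|q|^2-\varepsilon^2\|\xi\|_2^2>0. \tag{4}$$

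On $\mathcal A$ the origin lies in the convex hull of the loop, so $|p|\le2\sqrt g+\varepsilon\|\xi\|_\infty$. Dominated convergence then shows that the derivative in (3) exists and is continuous in $g$.

**Lemma 1.** Let $g=1$ and $w=\max(\delta,0)+\varepsilon\|\xi\|_\infty$. On $\mathcal A$,

$$|q|\le w,\qquad 1-c_1\le w,\qquad |p|\le3w,\qquad \|x-e^{i\theta}e_1\|_\infty\le6w.$$

*Proof.* For $w\ge1$, use $c_1,|q|\le1$ and the preceding bound on $p$. For $w<1$, the ellipse $p+c_1e_1+qe_{-1}$ winds once around the origin and encloses the disc of radius $1-w$. Its semi-axes are $c_1\pm|q|$. Hence $c_1-|q|\ge1-w$ and $|p|+1-w\le c_1+|q|$. Together with $c_1\le1$, these inequalities give the claim. ∎

The variable $\|\xi\|_\infty$ has Gaussian tails under $\mathsf P_*$, so Lemma 1 allows us to pass to the limit in (4).

**Theorem 1.**

(a) Let $\delta\to\delta_0\in(0,1]$. Let $D\subset\mathbb C^2$ be the set of $(p,q)$ for which the ellipse $p+\sqrt{1-|q|^2}\,e_1+qe_{-1}$ winds once around the disc of radius $1-\delta_0$ without touching it. The law of $(p,q,\xi)$ converges in total variation to the product of the uniform law on $D$ and $\mathsf P_*$. Moreover,

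$$Z\sim16\pi^3\varepsilon^{-4}e^{-2\pi^2/\varepsilon^2}\,{\rm vol}(D).$$

(b) Let $\delta\to0^+$ and $\varepsilon/\delta\to\lambda\in[0,\infty)$. Put $\tilde p=p/\delta$, $\tilde q=q/\delta$ and

$$h_\lambda=1+{\rm Re}\left(\tilde p\,e_{-1}+\tilde q\,e_{-2}+\lambda\,\xi e_{-1}\right).$$

Let $V(\lambda)\in(0,\infty)$ be the mass of the measure $\mathbf 1\{\min h_\lambda>0\}\,d^2\tilde p\,d^2\tilde q\,\mathsf P_*(d\xi)$. The law of $(\tilde p,\tilde q,\xi)$ converges in total variation to this measure divided by $V(\lambda)$. Moreover,

$$Z\sim16\pi^3(\delta/\varepsilon)^4e^{-2\pi^2/\varepsilon^2}\,V(\lambda).$$

In both cases $h(0)/\delta$ converges, with all moments, to a nonconstant positive random variable. In (b) this variable is $h_\lambda(0)$.

*Proof.* In (a), $\mathbf 1_{\mathcal A}\to\mathbf 1_D$ unless $|q|=1$ or the limiting ellipse is at distance exactly $1-\delta_0$ from the origin. These exceptions have zero volume.

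In (b), for fixed $(\tilde p,\tilde q,\xi)$ we have $c_1=1+O(\delta^2)$, so $h/\delta\to h_\lambda$ uniformly in $u$. The indicator therefore converges unless $\min h_\lambda=0$. For fixed $(\tilde q,\xi)$, the exceptional $\tilde p$ lie on the boundary of the convex set $\{\min h_\lambda\ge0\}$, which has zero area.

In both cases, Lemma 1 bounds $|p|/\delta$, $|q|/\delta$ and $h/\delta$ by $C(1+\|\xi\|_\infty)$. Dominated convergence gives all the limits. The limiting measures have positive mass, because they contain all configurations with small enough $p,q,\xi$ (rescaled in case (b)). The limiting distance depends nontrivially on $p$, so it is nonconstant. ∎

For $\delta\gg\varepsilon$, the loop is thus a random ellipse with an independent Gaussian perturbation. In the original units, each Cartesian component of the perturbation has variance $3N/(8\pi^2)$. The exponent $\frac12$ describes this perturbation, while the distance to the disc is dominated by the randomness of the ellipse.

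## III. Statistics of a loop around a tightly fitting disc

From now until Theorem 3 we assume $\delta/\varepsilon\to0$. Put

$$L=(\varepsilon/\ell)^2\to\infty,\qquad \kappa=\varepsilon\sqrt L\to0 .$$

The number $L$ will turn out to count the correlation lengths along the loop. Because $\ell\ge\delta_c$,

$$\kappa\ell=\varepsilon^2,\qquad \varepsilon L^{3/2}\le C,\qquad \kappa^2\le C\ell,\qquad \kappa^3\le C\varepsilon^2,\qquad |\delta|\le C\ell . \tag{5}$$

We write $\hat f=\int_0^1fe_1$. The symbols $O_P$ and $o_P$ denote bounds in probability.

### A. Conformal coordinates

A planar Brownian path is the exponential of another Brownian path run in the time $\int|x|^{-2}dt$. This time change preserves the measure on closed paths through a given point, integrated over their duration. This is the conformal invariance underlying the Brownian loop measure [3].

A loop with winding number $1$ lifts to a bridge of some duration $s^2$,

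$$\log x=y_0+i\theta+2\pi i\sigma+s\zeta(\sigma),\qquad 0\le\sigma\le1.$$

Put $I_k=\int_0^1e^{ks\eta}d\sigma$. The duration of the original loop is $\varepsilon^2=s^2e^{2y_0}I_2$. Integrating over the starting point, whose area element contains the factor $|x(0)|^2$, we get on loops of winding number $1$

$$\frac{d(\varepsilon^2)}{2\pi\varepsilon^2}\,d\mathcal M=\frac{d(s^2)}{2\pi s^2}\,e^{-2\pi^2/s^2}\,e^{2y_0+2s\eta(0)}\,dy_0\,d\theta\,\mathsf P(d\zeta).$$

Now use $e^{2y_0}dy_0=d(\varepsilon^2)/(2s^2I_2)$ and set $\rho=\varepsilon/s$. This gives

$$d\mathcal M=e^{-2\pi^2\rho^2/\varepsilon^2}\,\frac{e^{2s\eta(0)}}{I_2}\,\rho\,d\rho\,d\theta\,\mathsf P(d\zeta), \tag{6}$$

$$x=\frac{\rho}{\sqrt{I_2}}\,e^{i\theta+2\pi i\sigma+s\zeta(\sigma)},\qquad du=\frac{e^{2s\eta(\sigma)}}{I_2}\,d\sigma . \tag{7}$$

By scaling, (6) holds for every $\varepsilon$. As a check, its total mass is $\varepsilon^2/2\pi$, the known mean area of the region of winding number $1$ [4].

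Put $\omega=3\eta+i\beta$ and $J=\int_0^1e_1e^{s\omega}d\sigma$. Then (7) gives

$$|c_0|=\rho I_2^{-3/2}|J|,\qquad G=\rho^2\Gamma(s),\qquad \Gamma(s)=\frac{I_4}{I_2^2}-\frac{|J|^2}{I_2^3}. \tag{8}$$

### B. A one-dimensional problem

Let $F(\mu)=\mathsf P(-\min\eta<\mu)$. By Vervaat's theorem [5], $-\min\eta$ is distributed as the area under a standard Brownian excursion; see also [6]. Takács' formula for this area [7] gives

$$F(\mu)\sim\tfrac23\,\alpha^{3/2}\mu^{-2}e^{-2\alpha^3/(27\mu^2)},\qquad\mu\to0^+. \tag{9}$$

In particular, $F(\mu)\le C\max(1,\mu^{-2})\,e^{-2\alpha^3/(27\mu^2)}$ for all $\mu>0$.

Let $y_{\rm FS}$ be the stationary Ferrari–Spohn diffusion [8] on $(0,\infty)$ with unit noise and drift $\varphi'/\varphi$. Its one-point density is

$$\varphi(y)^2=\frac{2\alpha}{3}\,\frac{{\rm Ai}\left(\frac{2\alpha}{3}y-\alpha\right)^2}{{\rm Ai}'(-\alpha)^2}, \tag{10}$$

which has mean $1$ and variance $\frac15$.

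Let $\mathsf Q_\mu$ be the law of $\eta$ conditioned on $-\min\eta<\mu$. The squared Airy law for an excursion of small area was derived in [9], and canonical versions are treated in [10]. We need the following form, and include a proof.

**Lemma 2.** Under $\mathsf Q_\mu$, as $\mu\to0$, the process $1+\eta(\mu^2t)/\mu$ converges in law to $y_{\rm FS}$ on compact time intervals. Also $\hat\eta/\mu\to0$ in probability, and $\|\eta\|_2^2/\mu^2\to\frac15$ in mean.

*Proof.* Put $n=\mu^{-2}$ and $\eta_n(t)=\eta(t/n)/\mu$. Consider $H=-\frac12\partial_y^2+fy$ on $y>0$, with a Dirichlet condition and $f=4\alpha^3/27$. Its ground state is $\varphi$, with eigenvalue $E_1=2\alpha^3/9$.

Let $\mathsf P^c$ be the law of the periodic path $y=m+\eta_n$ with weight

$$(2\pi n)^{-1/2}e^{-fnm}\,\mathbf 1\{y>0\}\,dm\,\mathsf P(d\eta).$$

By the Feynman–Kac formula, the normalization is ${\rm Tr}\,e^{-nH}\sim e^{-nE_1}$. Integrating out $m$ shows that $\eta$ has density

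$$\frac{e^{fn\min\eta_n}}{fn\sqrt{2\pi n}\;{\rm Tr}\,e^{-nH}}$$

with respect to $\mathsf P$. Under $\mathsf Q_\mu$ we have $\min\eta_n>-1$. Since $E_1-f=2\alpha^3/27$, comparison with (9) gives

$$\mathsf Q_\mu\le C\sqrt n\;\mathsf P^c\qquad\text{as laws of }\eta. \tag{11}$$

Let $\Psi$ be a bounded functional of $y$ on a fixed interval, or a polynomial in $y(0)$. Denote its time translates by $\Psi_t$ and their average by $\overline\Psi$. The spectral gap gives

$$\big\|e^{-t(H-E_1)}-|\varphi\rangle\langle\varphi|\big\|_{\rm tr}\le Ce^{-ct},\qquad t\ge1.$$

Polynomial insertions are harmless, because the kernel of $e^{-H}$ is at most $Ce^{-(y-y')^2/2-f(y+y')/2}$. The trace formula therefore gives

$$\mathsf E^c\Psi=\mathsf E\Psi(y_{\rm FS})+O(e^{-cn}),\qquad |{\rm Cov}^c(\Psi_0,\Psi_t)|\le Ce^{-c\min(t,n-t)}.$$

It follows that each of

$$\overline\Psi-\mathsf E\Psi(y_{\rm FS}),\qquad m-1,\qquad \hat\eta/\mu=\frac1n\int_0^ne^{2\pi it/n}y(t)\,dt$$

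has mean square $O(1/n)$ under $\mathsf P^c$. By (11), $\hat\eta/\mu\to0$ under $\mathsf Q_\mu$.

If $\Psi$ is bounded and Lipschitz, replacing $y$ by $1+\eta_n$ changes $\overline\Psi$ by at most $C|m-1|$. The new average depends only on $\eta$. By (11), it converges in mean square to $\mathsf E\Psi(y_{\rm FS})$ under $\mathsf Q_\mu$. Since $\mathsf Q_\mu$ is shift invariant, this proves the convergence in law.

Finally, $\|\eta\|_2^2/\mu^2=\overline{(y-1)^2}-(m-1)^2$. For each $r>0$,

$$\Big(\big|\|\eta\|_2^2/\mu^2-\tfrac15\big|-r\Big)_+\le r^{-1}\Big(\overline{(y-1)^2}-\tfrac15\Big)^2+(m-1)^2 .$$

The right side has $\mathsf P^c$-mean $O(1/n)$. Apply (11), then let $r\to0$. ∎

### C. A solvable ensemble

Only one angular mode will remain coupled to the wall. Define

$$Y=|\hat\beta|^2,\qquad \mu=\frac\delta\varepsilon+\frac{\varepsilon Y}2,\qquad \Pi(d\zeta)=e^{-2\pi^2Y}\,\mathbf 1\{-\min\eta<\mu\}\,\mathsf P(d\zeta).$$

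Under $\mathsf P$, the variable $Y$ is exponential with rate $4\pi^2$. So the mass of $\Pi$ is

$$W(\delta)=4\pi^2\int_0^\infty e^{-6\pi^2Y}F\Big(\frac\delta\varepsilon+\frac{\varepsilon Y}2\Big)\,dY. \tag{12}$$

Under $\Pi/W$ and given $Y$, the field $\eta$ has law $\mathsf Q_\mu$, and the higher harmonics of $\beta$ keep their free law. Shifting $Y$ in (12) gives

$$W(\delta)\le W(\delta+r\varepsilon^2)\le e^{12\pi^2r}\,W(\delta),\qquad r\ge0. \tag{13}$$

Introduce

$$\chi=\frac\delta{\delta_c},\qquad v=\frac{\varepsilon\mu}{\delta_c},\qquad \Lambda=\frac{6\pi^2\delta_c}{\varepsilon^2}\to\infty .$$

Then $6\pi^2Y=2\Lambda(v-\chi)$ and $2\alpha^3/(27\mu^2)=\Lambda v^{-2}$. For small $\mu$, the integrand of (12) becomes

$$(1+o(1))\,\frac{8\pi^2\sqrt{6\Lambda}}{\varepsilon v^2}\,e^{-\Lambda(2v-2\chi+v^{-2})}\,dv,\qquad v>\max(\chi,0). \tag{14}$$

The bound following (9) controls all other $\mu$. After passing to subsequences, two cases cover all possibilities.

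*Case $\chi\to\chi_0\in(1,\infty]$.* For fixed $Y$, the ratio $F(\mu)/F(\delta/\varepsilon)$ tends to $e^{6\pi^2Y/\chi_0^3}$. By convexity of $v^{-2}$, it is bounded by $Ce^{6\pi^2Y/\chi^3}$. Therefore

$$Y\Rightarrow\text{exponential with rate }6\pi^2(1-\chi_0^{-3}),\qquad W\sim\frac{2F(\delta/\varepsilon)}{3(1-\chi_0^{-3})}. \tag{15}$$

*Case $\chi$ bounded.* The strictly convex function $2v+v^{-2}$ has its minimum over the allowed range at $\max(\chi,1)$. Laplace's method gives $v-\max(\chi,1)\to0$ in probability, and

$$-\log W=\Lambda\psi(\chi)+o(\Lambda),\qquad \psi(\chi)=\begin{cases}3-2\chi,&\chi\le1,\\ \chi^{-2},&\chi\ge1.\end{cases} \tag{16}$$

In either case there is a constant $C_B$, depending only on $B$, such that

$$\sqrt L\,\mu\to1\ \text{in probability},\qquad {\rm Prob}(Y\le C_BL)\to1,\qquad W\ge e^{-C_BL}. \tag{17}$$

### D. Comparison of the two ensembles

**Proposition.** We have $Z\sim\pi e^{-2\pi^2/\varepsilon^2}W(\delta)$. The total variation distance between $\Pi/W$ and the law of $\zeta$ under $\nu/Z$ tends to zero.

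*Proof.* Fix a large $K$ and put $\mathcal G=\{\|\zeta\|_\infty\le K\sqrt L\}$. Constants $C$ may depend on $K$, but $c$ and $C_0$ do not.

*Step 1: solving the constraint.* For $\zeta\in\mathcal G$ and $\frac12\le\rho\le2$, Taylor expansion of (8) gives

$$\Gamma(s)=1+s^2\big(4\|\eta\|_2^2-|\hat\omega|^2\big)+s^3\Gamma_3+O(\kappa^4),\qquad \Gamma_3=8\int\eta^3-{\rm Re}\big(\overline{\hat\omega}\;\widehat{\omega^2}\big).$$

It also gives $\partial G/\partial(\rho^2)=\Gamma-\frac12s\Gamma'=1+O(\kappa^2)$. So for $g$ near $1$, the equation $G=g$ has a unique solution $\rho\in[\frac12,2]$, which is continuous in $g$.

Collect the errors in the quantity

$$\mathcal E=\|\eta\|_2^2+|\hat\eta|\sqrt Y+\varepsilon|\Gamma_3|+\kappa+L^{-1}.$$

At $g=1$, using (5), we find

$$\rho^2=1+\varepsilon^2Y+O(\varepsilon^2\mathcal E).$$

By (7), the loop avoids the disc exactly when $-\min\eta<\mu'$, where

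$$\mu'=\frac\rho\varepsilon\log\frac{\rho}{b\sqrt{I_2}}=\mu+O(\varepsilon\mathcal E). \tag{18}$$

Here we used $\log I_2=O(\varepsilon^2\|\eta\|_2^2)$, $\delta^2=O(\varepsilon^2/L)$ and $(\rho-1)\ell=O(\varepsilon^2\kappa)$.

Let $\nu'$ be the measure on $\mathcal A$ obtained by inserting this solution in (6), with $\zeta\in\mathcal G$. The Jacobian and the factor $e^{2s\eta(0)}/I_2$ are both $1+O(\kappa)$. After integration over $\theta$,

$$\nu'(d\zeta)=\pi e^{-2\pi^2/\varepsilon^2}\,e^{-2\pi^2Y+O(\mathcal E)}\,\mathbf 1_{\mathcal G}\,\mathbf 1\{-\min\eta<\mu'\}\,\mathsf P(d\zeta). \tag{19}$$

*Step 2: the wall keeps the error bounded.* On $\mathcal G$, (5) and (18) give $\mu'\le CL^{-1/2}$. Since $\eta$ has zero average, the wall condition implies $\|\eta\|_1\le2\mu'\le CL^{-1/2}$. Hence

$$\|\eta\|_2^2\le\|\eta\|_1\|\eta\|_\infty\le C,\qquad |\hat\eta|\sqrt Y\le C,\qquad \varepsilon|\Gamma_3|\le C\varepsilon L^{3/2}\le C.$$

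Thus $\mathcal E\le C$ wherever (19) is nonzero. Let $\Pi_r$ denote $\Pi$ with $\delta$ replaced by $\delta+r\varepsilon^2$. For some constant $r_0$ we obtain

$$\nu'\le Ce^{-2\pi^2/\varepsilon^2}\,\Pi_{r_0}. \tag{20}$$

*Step 3: the error is typically small.* Work under the normalized measure $\Pi_{r_0}$. Since $r_0\varepsilon^2=o(\delta_c)$, the estimates (17) apply to it, with a constant independent of $K$.

The sup norm of $\beta$ is at most $2\sqrt Y+O_P(1)$. For $\mu\sim L^{-1/2}$,

$$\mathsf Q_\mu\big(\|\eta\|_\infty>\tfrac12K\sqrt L\big)\le Ce^{-cK^2L}/F(\mu).$$

By (9) and (17), $\mathcal G$ has probability tending to $1$ once $K$ is large enough.

Lemma 2 gives $\|\eta\|_2^2=O_P(1/L)$ and $|\hat\eta|\sqrt Y=o_P(1)$. To estimate $\Gamma_3$, write $\omega=i\beta^{(1)}+\omega'$, where $\beta^{(1)}$ is the first harmonic of $\beta$. Then $\|\beta^{(1)}\|_2=O_P(\sqrt L)$ and $\|\omega'\|_2=O_P(1)$. The square of $\beta^{(1)}$ contains only the harmonics $0$ and $\pm2$, so it does not contribute to $\widehat{\omega^2}$. Hence $\widehat{\omega^2}=O_P(\sqrt L)$, and $\varepsilon|\Gamma_3|=O_P(\varepsilon L)=o_P(1)$. We conclude that $\mathcal E\to0$ in probability.

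Fix $0<r<r_0$ and put $\tilde\nu=\nu'/(\pi e^{-2\pi^2/\varepsilon^2})$. Outside a set of $\Pi_{r_0}$-measure $o(W)$, equations (18) and (19) give

$$(1-o(1))\,\Pi_{-r}\le\tilde\nu\le(1+o(1))\,\Pi_r.$$

By (20), the exceptional set also has $\tilde\nu$-measure $o(W)$. Then (13) yields

$$\|\tilde\nu-\Pi\|_{\rm TV}\le o(W)+2\sinh(12\pi^2r)\,W.$$

Since $r$ is arbitrary, $\|\tilde\nu-\Pi\|_{\rm TV}=o(W)$.

*Step 4: other loops are negligible.* The parameters in (7) are determined by the loop. Indeed, $\rho^{-2}=\int|x|^{-2}du$, $d\sigma=\rho^2|x|^{-2}du$, and $s\zeta$ is $\log x-2\pi i\sigma$ with its average removed.

It follows that a loop within a small uniform distance $a$ of some circle $e^{i\theta}e_1$ has $\rho=1+O(a)$ and $\varepsilon\|\zeta\|_\infty\le C_0a$. So the open set

$$U=\Big\{x\in\mathcal A:\ \min_\theta\|x-e^{i\theta}e_1\|_\infty<K\kappa/C_0\Big\}$$

is covered by the coordinates of Step 1. Both constructions disintegrate $\mathcal M$ over $G$, and both are continuous in $g$ on the test functions of (3). Therefore $\nu'\le\nu$, with equality on $U$.

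Outside $U$, Lemma 1 forces $\|\xi\|_\infty\ge cK\sqrt L$. It also bounds the volume available to $(p,q)$ by $Cw^4$, and it bounds $h$ by $|\delta|+6w$. Formula (4) and the Gaussian tail of $\|\xi\|_\infty$ give

$$\int_{U^c}\big(1+\|h\|_\infty^2/\ell^2\big)\,d\nu\le C\,e^{-2\pi^2/\varepsilon^2}\,L\,e^{-cK^2L}. \tag{21}$$

For large $K$ this is $o(e^{-2\pi^2/\varepsilon^2}W)$, by (17). ∎

**Theorem 2.** Let $\delta/\varepsilon\to0$ and $\delta\ge-B\delta_c$. The process $h(t/L)/\ell$ converges in law to $y_{\rm FS}(t)$ on compact time intervals. In particular, $h(0)/\ell$ has the limiting density (10). Moreover,

$$\langle h\rangle\sim\ell,\qquad {\rm Var}\,h\sim\ell^2/5 .$$

*Proof.* On $\mathcal G$, (7) gives

$$h/\ell=(1+O(\kappa))\sqrt L\,\big(\eta(\sigma)+\mu'\big),\qquad u=(1+O(\kappa))\,\sigma .$$

By (17) and (18), both $\sqrt L\mu$ and $\sqrt L\mu'$ tend to $1$ in probability. The Proposition and Lemma 2 give the convergence in law. They also give $\ell^{-2}\int h^2du\to\frac65$ in probability.

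Under $\nu'$, the last quantity is at most $C(1+L\|\eta\|_2^2)$, and $\mu\le CL^{-1/2}$. It is therefore uniformly integrable, by (20) and the convergence in mean in Lemma 2. The remaining loops are controlled by (21). Shift invariance now gives $\langle h(0)^2\rangle\sim\frac65\ell^2$. Convergence in law with a bounded second moment gives $\langle h\rangle\sim\ell$. ∎

## IV. Growing the disc: condensation of the centre of mass

To locate the centre of mass, expand $J=s\hat\omega+O(\varepsilon^2\|\omega\|_2^2)$ in (8). Since $\|\omega\|_2^2=O_P(1+Y)$, $\hat\eta=o_P(1)$ and $\varepsilon\sqrt Y=o_P(1)$,

$$|c_0|/\varepsilon=(1+o_P(1))\sqrt Y+o_P(1),\qquad \varepsilon^2Y=2\delta_c(v-\chi). \tag{22}$$

The direction of $c_0$ is uniform, by rotation invariance.

Near its minimum, $2v+v^{-2}=3+3(v-1)^2+O(|v-1|^3)$. The critical window in $\delta$ therefore has width

$$d=\frac{\delta_c}{\sqrt{6\Lambda}}=\frac{\varepsilon\sqrt{\delta_c}}{6\pi}.$$

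Let $\mathcal N$ be a standard normal variable. If $(\delta-\delta_c)/d\to z\in[-\infty,\infty)$, Laplace's method in (14) shows that $\sqrt{6\Lambda}\,(v-1)$ converges to $\mathcal N$ conditioned on $\mathcal N>z$. It also gives

$$W\sim8\pi^2\sqrt{2\pi}\,\varepsilon^{-1}e^{-\Lambda(3-2\chi)}\,{\rm Prob}(\mathcal N>z).$$

Combining these facts with (15), (16), (22) and the Proposition proves the following theorem.

**Theorem 3.** Let $\delta/\varepsilon\to0$ and $\delta\ge-B\delta_c$.

(i) *Symmetric phase.* If $\chi\to\chi_0\in(1,\infty]$, then $c_0/\varepsilon$ converges to a centred complex Gaussian variable with mean square $[6\pi^2(1-\chi_0^{-3})]^{-1}$. Moreover,

$$Z\sim\frac{2\pi\,F(\delta/\varepsilon)}{3(1-\chi_0^{-3})}\,e^{-2\pi^2/\varepsilon^2}.$$

(ii) *Critical window.* If $(\delta-\delta_c)/d\to z\in\mathbb R$, then $|c_0|^2/(2d)$ converges in law to $\mathcal N-z$ conditioned to be positive. Moreover,

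$$Z\sim8\sqrt2\,\pi^{7/2}\,\varepsilon^{-1}\,e^{-2\pi^2/\varepsilon^2-\Lambda(3-2\chi)}\,{\rm Prob}(\mathcal N>z).$$

(iii) *Condensed phase.* If $\chi\to\chi_0<1$, then $|c_0|^2/[2(\delta_c-\delta)]\to1$ in probability. The formula for $Z$ in (ii) holds with $z=-\infty$.

For bounded $\chi$, the free energy is $-\log Z=2\pi^2/\varepsilon^2+\Lambda\psi(\chi)+o(\Lambda)$, with $\psi$ given by (16). At $\chi=1$ the functions $\psi$ and $\psi'$ are continuous, while $\psi''$ jumps from $0$ to $6$.

For $R_g\propto N$ we have $\varepsilon\asymp N^{-1/2}$, and Theorem 3 gives the last three rows of the table. The mechanism is visible in (1). As the disc grows, the loop first satisfies the constraint by compressing its layer. Once the mean width reaches $\Delta_c$, it becomes cheaper to crowd the monomers towards one side of the disc. The first angular harmonic then absorbs the rest of the constraint, much as the lowest mode does in the spherical model [11].

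The three theorems exhaust all radii.

**Corollary.** There are constants $c,C,\varepsilon_0>0$, depending only on $B$, such that $\langle h\rangle$ and $\sqrt{{\rm Var}\,h}$ lie in $[c\ell,C\ell]$ whenever $\varepsilon<\varepsilon_0$ and $-B\delta_c\le\delta\le1$. In particular, (2) holds.

*Proof.* Every sequence of parameters with $\varepsilon\to0$ has a subsequence covered by Theorem 1(a), Theorem 1(b) or Theorem 2. Along this subsequence, both quantities divided by $\ell$ have finite positive limits. ∎

The exponent $\frac13$ and the squared Airy law above a curved wall are due to Ferrari and Spohn [8]. For stretched planar paths near a disc they were obtained in [12–14] and in [2], and the scaling was extended to fractal polymers in [15]. Loops inflated by their enclosed area were studied in [16] and, in the presence of a disc, in [17]. None of these calculations conditions the path on its exact gyration radius. To our knowledge, the law (2), the threshold $\Delta_c$ and the transition of Theorem 3 are new.

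The constraint also changes the amplitude of the known exponent. For a chain wound uniformly around the disc, the formula of Meerson and Smith [13] gives the mean distance $\alpha(N^2/27\pi^2R_d)^{1/3}$. Theorem 2 shows that fixing $R_g=R_d$ makes the layer thinner by the factor $3^{1/3}$.

The simulations in [2] show an exponent that varies with $R_d/R_g$. In our ensemble, every fixed ratio below $1$ gives exponent $1$ for the distance to the disc and $\frac12$ for the deviation from the ellipse. Intermediate exponents occur only when $R_d/R_g\to1$. Those simulations use $N=7R_g$, which is close to full extension, and our theorems do not cover chains of finite extensibility.

## V. Conclusion

For a Brownian ring of fixed gyration radius, the exponents $\frac12$ and $\frac13$ belong to a single phase diagram governed by the gap $R_g-R_d$. The Gaussian regime ends at a gap of order $\sqrt N$. Below it the distance to the disc follows the squared Airy law, with mean equal to the gap. The exponent $\frac13$ appears when this mean reaches $\Delta_c$ and stops decreasing. The case $R_d=R_g$ lies inside the condensed phase, where $|X_{\rm cm}|\sim\sqrt{2R_g\Delta_c}$.

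Several questions remain open. When $R_d-R_g\gg\Delta_c$, the estimates (5) no longer suffice. For a disc larger than $R_g$ by a fixed factor, we expect a strongly nonuniform monomer density and a layer whose width depends on the angle. It would also be useful to know how finite extensibility, self-avoidance and higher winding numbers affect the transition.

## References

1. M. Fixman, J. Chem. Phys. **36**, 306 (1962).
2. S. Nechaev and A. Valov, *Fixman problem revisited: When fluctuations of inflated ideal polymer loop are non-Gaussian?*, arXiv:2011.07802.
3. G. F. Lawler and W. Werner, Probab. Theory Relat. Fields **128**, 565 (2004).
4. C. Garban and J. A. Trujillo Ferreras, Commun. Math. Phys. **264**, 797 (2006).
5. W. Vervaat, Ann. Probab. **7**, 143 (1979).
6. S. N. Majumdar and A. Comtet, arXiv:cond-mat/0409566.
7. L. Takács, Adv. Appl. Probab. **23**, 557 (1991); see also S. Janson, Probab. Surveys **4**, 80 (2007).
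8. P. L. Ferrari and H. Spohn, Ann. Probab. **33**, 1302 (2005).
9. T. Agranov et al., *The Airy distribution: experiment, large deviations and additional statistics*, arXiv:1908.08354.
10. D. Ioffe, S. Shlosman and Y. Velenik, *An invariance principle to Ferrari–Spohn diffusions*, arXiv:1403.5073.
11. T. H. Berlin and M. Kac, Phys. Rev. **86**, 821 (1952).
12. S. Nechaev, K. Polovnikov, S. Shlosman, A. Valov and A. Vladimirov, arXiv:1805.05014.
13. B. Meerson and N. R. Smith, *Geometrical optics of constrained Brownian motion: three short stories*, arXiv:1901.04209.
14. A. Vladimirov, S. Shlosman and S. Nechaev, *Brownian flights over a circle*, arXiv:2002.09965.
15. K. E. Polovnikov, S. K. Nechaev and A. Y. Grosberg, *Stretching of a fractal polymer around a disc reveals KPZ scaling*, arXiv:2202.00239.
16. A. Hammond and Y. Peres, *Fluctuation of planar Brownian loop capturing large area*, arXiv:math/0411540.
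17. *Non-algebraic first return probability of a stretched random walk near a convex boundary and its effect on adsorption*, arXiv:2506.17829.
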